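\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\rH{{\mathrm H}}
\def\rJ{{\mathrm J}}
\def\tG{{\widetilde G}}
\def\Am{\mathrm{Am}}
\def\Aut{\mathrm{Aut}}
\def\End{\mathrm{End}}
\def\GL{\mathsf{GL}}
\def\PGL{\mathsf{PGL}}
\def\Hom{\mathrm{Hom}}
\def\Pic{\mathrm{Pic}}
\def\Sym{\mathrm{Sym}}

\begin{document}
\title[Intersections of two quadrics]{Equivariant unirationality of intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
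We determine the equivariantly unirational actions of finite groups on smooth complete intersections of two quadrics, in every dimension, and prove that they are linearizable outside an explicit borderline case.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $X\subset \bP^{n-1}$, $n\ge 5$, be a smooth complete intersection of two quadrics over an algebraically closed field $k$ of characteristic zero, and $G\subseteq \Aut(X)$ a finite group. One calls $X$ {\em $G$-unirational} if there is a dominant equivariant rational map
$$
\bP(W)\dashrightarrow X,
$$
for some linear representation $W$ of $G$. The action is {\em linearizable} if this map can be chosen birational, and {\em stably linearizable} if it becomes linearizable after multiplying $X$ by a projective space with trivial action.

Over a nonclosed field, an intersection of two quadrics is unirational once it has a point, and rational once it has a line. The equivariant problem is harder, since a nonabelian group can act linearly without fixed points. There are two basic necessary conditions for $G$-unirationality: Condition {\bf (A)}, that every abelian subgroup fixes a point, and the vanishing of the Amitsur group $\Am(X,G)\subseteq \rH^2(G,k^\times)$. Condition {\bf (A)} is sufficient when $\dim X=2$, by Duncan \cite{Duncan}, and when $\dim X=3$, by Cheltsov, Tschinkel and Zhang \cite{CTZ}. To our knowledge, the problem was open in every higher dimension.

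We solve it in all dimensions. The answer is governed by the subgroup $G_0\subseteq G$ acting trivially on the pencil of quadrics through $X$. This subgroup consists of sign changes of coordinates. Let $n_\chi$ be the dimensions of its eigenspaces in $k^n$, and put
$$
m=\sum_\chi \left\lfloor \frac{n_\chi-1}{2}\right\rfloor .
$$
Our main result is that $X$ always contains a $G$-invariant $\bP^{m-1}$, the largest linear subspace that $G_0$ allows (Theorem~\ref{thm:subspace}). It has the following consequences:
\begin{itemize}
\item $X$ is $G$-unirational if and only if $X^{G_0}\neq\emptyset$ and $\Am(X,G)=0$ (Theorem~\ref{thm:uni}).
\item Condition {\bf (A)} suffices for all actions in dimension $d$ if and only if $d$ is even or $d\le 5$. In the other dimensions, there are counterexamples with a group of order 128 (Theorem~\ref{thm:A}).
\item When $m\ge 2$, the action is linearizable if and only if $\Am(X,G)=0$ (Theorem~\ref{thm:lin}). For instance, all cyclic actions in dimension $\ge 4$ are linearizable.
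\end{itemize}
Actions with $m=0$ are never unirational. For $m=1$, they are unirational, and we exhibit both linearizable actions and actions that are not stably linearizable (Proposition~\ref{prop:border}). We do not decide linearizability for every action with $m=1$.

The proof does not use a classification of the groups. Tsen's theorem, applied to quotients of the pencil, yields an invariant isotropic subspace of the generic quadric through $X$. We pass from it to a linear subspace of $X$ by an equivariant version of Amer's theorem on pairs of quadratic forms.

\section{Sign changes and obstructions}
\label{sect:obs}

Write $X\subset \bP(V)$, with $\dim V=n$. Let $P\subset \Sym^2V^\vee$ be the two-dimensional space of quadratic forms vanishing on $X$, and $\Lambda=\bP(P)$ the pencil. A quadratic form and its symmetric bilinear form are denoted by the same letter. By \cite{Reid}, there are coordinates in which $\Lambda$ consists of $q_\infty=\sum x_i^2$ and the forms
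$$
q_t=q_0+tq_\infty=\sum_{i=1}^n (t-\lambda_i)x_i^2,
$$
with distinct $\lambda_i$. Conversely, every such pencil defines a smooth $X$. The set $B=\{\lambda_i\}\subset\Lambda$ parametrizes the singular members. Their vertices are the coordinate points, which do not lie on $X$. We have $\Aut(X)\subset \PGL(V)$, and an exact sequence
\begin{equation}
\label{eqn:aut}
1\to C_2^{n-1}\to \Aut(X)\to \Aut(\Lambda,B)\to 1,
\end{equation}
whose kernel is the group of sign changes. Thus $G_0=G\cap C_2^{n-1}$.

Let $\tG_0\subseteq \tG\subset \GL(V)$ be the preimages of $G_0\subseteq G$. The group $\tG_0$ is diagonal, so that
$$
V=\bigoplus_{\chi\in S}V_\chi,\qquad n_\chi:=\dim V_\chi>0,
$$
where $S$ is a set of characters of $\tG_0$, permuted by $G$. The $V_\chi$ are spanned by coordinate vectors, and are therefore mutually orthogonal for all $q\in P$. The {\em type} of the action is the partition $(n_\chi)$ of $n$. Put
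$$
m_\chi:=\lfloor (n_\chi-1)/2\rfloor,\qquad m:=\sum_{\chi\in S}m_\chi .
$$

\begin{lemm}
\label{lemm:bound}
Let $N\subset V$ be a $\tG_0$-stable subspace with $\bP(N)\subset X$. Then $\dim N\le m$. Moreover, $X^{G_0}\ne\emptyset$ if and only if $m\ge 1$.
\end{lemm}

\begin{proof}
We have $N=\bigoplus N_\chi$, with $N_\chi\subseteq V_\chi$. Take a singular member of $\Lambda$ with vertex in $\bP(V_\chi)$. The vertex is not on $X$, so $N_\chi$ embeds as a totally isotropic subspace in a nondegenerate quadratic space of dimension $n_\chi-1$. Hence $\dim N_\chi\le m_\chi$. In particular, a fixed point forces $m\ge 1$. Conversely, if $n_\chi\ge 3$ then $\bP(V_\chi)$ meets $X$.
\end{proof}

The {\em Amitsur group} $\Am(X,G)$ is the image of the homomorphism
$$
\Pic(X)^G\to \rH^2(G,k^\times)
$$
which measures the failure of an invariant line bundle to be linearizable \cite{BCDP}. The image of $\cO_X(1)$ is, up to sign, the class $\alpha$ of the extension
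$$
1\to k^\times\to \tG\to G\to 1 .
$$
For $n\ge 6$, the Lefschetz theorem shows that $\alpha$ generates $\Am(X,G)$.

We say that a representation of $\tG$ has {\em weight} $w$ if $z\in k^\times$ acts by $z^w$. Thus $V$ has weight $1$ and $P$ has weight $-2$. The extension splits if and only if $\tG$ has a character of weight $1$. Since $\det P$ has weight $-4$, we get $4\alpha=0$ and
\begin{equation}
\label{eqn:odd}
\alpha=0\quad\Longleftrightarrow\quad \tG \text{ has a character of odd weight}.
\end{equation}
In particular, $\alpha=0$ when $n$ is odd.

We rely on the following known facts:
\begin{itemize}
\item A $G$-unirational $X$ satisfies Condition {\bf (A)} \cite[Proposition A.2]{RY}, and has $\Am(X,G)=0$ \cite[Section 2]{TZ}.
\item Under Condition {\bf (A)}, $\Am(X,G)$ lies in the Bogomolov multiplier of $G$, the group of classes in $\rH^2(G,k^\times)$ vanishing on all abelian subgroups \cite[Section 2]{TZ}.
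\item $X$ is $G$-unirational, respectively, the action is stably linearizable, if and only if the twist ${}^TX$ is unirational, respectively, stably rational, over $K$, for all fields $K\supseteq k$ and all $G$-torsors $T$ over $K$ \cite[Theorem 1.1]{DR}.
\item Over a field of characteristic zero, a smooth intersection of two quadrics of dimension $\ge 2$ with a rational point is unirational, see \cite[Remark 3.28.3]{CTSSD} and \cite[Section 3.1]{HKT}.
\item The no-name lemma: a $G$-linearized vector bundle over a variety with generically free action is, over an invariant dense open subset, a trivial bundle with trivial action on the fibers.
\end{itemize}

\section{Invariant linear subspaces}
\label{sect:sub}

Let $F=k(\Lambda)=k(t)$. The group $\tG$ acts semilinearly on $V_F=V\otimes_k F$, through its actions on $V$ and on $\Lambda$. It preserves the generic quadric $\{q_t=0\}$. Isotropy and orthogonality in $V_F$ refer to $q_t$.

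\subsection*{The generic quadric}

\begin{lemm}
\label{lemm:tsen}
Let $\chi\in S$, and let $G_\chi\subseteq G$ and $\tG_\chi\subseteq\tG$ be its stabilizers. Then
\begin{enumerate}
\item $V_\chi\otimes F$ contains a $\tG_\chi$-stable totally isotropic $F$-subspace $U_\chi$ of dimension $m_\chi$;
\item the restriction of $\alpha$ to $G_\chi$ is trivial.
\end{enumerate}
\end{lemm}

\begin{proof}
The group $G_0$ acts trivially on $\bP(V_\chi)$ and on $F$, while $G_\chi/G_0$ acts faithfully on $F$. By Galois descent, $\bP(V_\chi)_F$ and the smooth quadric $\{q_t=0\}$ in it descend to the field of invariants $F_0=F^{G_\chi}$. This is the function field of a curve over $k$.

By Tsen's theorem, the descended Severi--Brauer variety is a projective space, and all quadratic forms of rank $\ge 3$ over $F_0$ are isotropic. So the descended quadric is defined by a form of Witt index at least $m_\chi$. Extending scalars to $F$, we obtain (1).

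An $F_0$-point of the descended projective space gives a $\tG_\chi$-stable line in $V_\chi\otimes F$. This line is spanned by a vector of homogeneous polynomials without common factor, that is, by an element
$$
v\in V_\chi\otimes \Sym^eP^\vee ,
$$
unique up to a scalar. Hence $\tG_\chi$ acts on $v$ by a character. Its weight is $1+2e$, and (2) follows from \eqref{eqn:odd}.
\end{proof}

\subsection*{An equivariant Amer theorem}
For the trivial group, the next statement is due to Amer \cite{Amer}, and for a single isotropic vector also to Brumer \cite{Brumer}. The usual proof lowers the degree of a polynomial solution by successive reflections, which involve choices. We replace these by a single canonical construction.

\begin{prop}
\label{prop:amer}
Let $U\subset V_F$ be a $\tG$-stable totally isotropic $F$-subspace. Then there is a $\tG$-stable subspace $N\subset V$ with $\bP(N)\subset X$ and $\dim_k N\ge \dim_F U$.
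\end{prop}

\begin{proof}
We may assume that $U$ is maximal among $\tG$-stable totally isotropic subspaces. Put $s=\dim_FU$. The pencil defines an equivariant symmetric pairing on $\cV=V\otimes\cO_\Lambda$, with values in $\cO_\Lambda(1)$. Let $\cU\subseteq\cU^\perp\subseteq\cV$ be the subbundles with generic fibers $U$ and $U^\perp$, and put $\cR=\cU^\perp/\cU$.

\smallskip
\noindent{\em Step 1: $\rH^0(\Lambda,\cR(-1))=0$.}
The pairing of any two sections of $\cR(-1)$ lies in $\rH^0(\Lambda,\cO(-1))=0$. These sections therefore span a $\tG$-stable totally isotropic subspace of $U^\perp/U$. It vanishes, by the maximality of $U$.

\smallskip
\noindent{\em Step 2: Construction of $N$.}
On $\Lambda\times\Lambda$, with coordinates $(t,u)$, the expression $q_t(v(t),v'(u))$, for local sections $v,v'$ of $\cU$, defines a section of $\cU^\vee(1)\boxtimes\cU^\vee$. It vanishes on the diagonal. Dividing by the equation of the diagonal, we obtain a $\tG$-semi-invariant element
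$$
\beta\in \rH^0(\cU^\vee)\otimes \rH^0(\cU^\vee(-1)).
$$
Put $M=\rH^0(\cU^\vee)^\vee$. We view $\beta$ as a linear map $M\to \rH^0(\cU^\vee(-1))$; its kernel $M_0$ is $\tG$-stable. Let $\iota\colon M\to V$ be the transpose of the restriction map $V^\vee\to \rH^0(\cU^\vee)$, and set
$$
N:=\iota(M_0).
$$
This is a $\tG$-stable subspace. Write $\cU\simeq\bigoplus_{i=1}^s\cO(-e_i)$, with $e_i\ge 0$. Then
$$
\dim M_0\ge \sum_i(e_i+1)-\sum_i e_i=s .
$$
It remains to show that $\bP(N)\subset X$ and that $\iota$ is injective on $M_0$.

We do this in coordinates. The splitting of $\cU$ is given by polynomial vectors $v_i(t)\in V[t]$ of degree $e_i$. The $v_i$ form a frame of $\cU$ over $\Lambda\setminus\{\infty\}$, and the $t^{-e_i}v_i$ form a frame over $\Lambda\setminus\{0\}$. The components of $\beta$ are the polynomials
$$
\beta_{ij}(t,u)=\frac{q_t(v_i(t),v_j(u))}{t-u},
$$
of degree $\le e_i$ in $t$ and $\le e_j-1$ in $u$. An element $\phi\in M$ is a collection of linear forms $\phi_i$ on polynomials of degree $\le e_i$. We have $\iota(\phi)=\sum_i\phi_i(v_i)$, and $\phi\in M_0$ if and only if
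\begin{equation}
\label{eqn:kernel}
\sum_i\phi_i\bigl(\beta_{ij}(\,\cdot\,,u)\bigr)=0\quad\text{for all } j.
\end{equation}

\smallskip
\noindent{\em Step 3: $\bP(N)\subset X$.}
For $z\in k$, we have $(t-u)q_z=(z-u)q_t-(z-t)q_u$. Consequently,
$$
q_z(v_i(t),v_j(u))=(z-u)\,\beta_{ij}(t,u)+(z-t)\,\beta_{ji}(u,t).
$$
Each of the three terms has degree $\le e_i$ in $t$ and $\le e_j$ in $u$. Given $\phi,\phi'\in M_0$, apply $\phi_i$ in the variable $t$ and $\phi'_j$ in the variable $u$, and sum over $i$ and $j$. The left side gives $q_z(\iota(\phi),\iota(\phi'))$. The first term on the right gives zero by \eqref{eqn:kernel} for $\phi$, and the second gives zero by \eqref{eqn:kernel} for $\phi'$.

\smallskip
\noindent{\em Step 4: Injectivity.}
Let $\phi\in M_0$ satisfy $\iota(\phi)=0$. Put
$$
c_i=\sum_{a=0}^{e_i}\phi_i(t^a)\,t^{-a-1},\qquad y=\sum_i c_iv_i\in U,
$$
so that $\phi_i(f)$ is the coefficient of $t^{-1}$ in $c_if$. The coefficient of $t^{-1}$ in $y$ is $\iota(\phi)=0$. Thus
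$$
y=y_++y_-,\qquad y_+\in V[t],\quad y_-\in t^{-2}V[t^{-1}].
$$
For a Laurent polynomial $f(t)$ with polynomial part $f_+$, the coefficient of $t^{-1}$ in the expansion of $f(t)/(t-u)$ at $t=\infty$ is $f_+(u)$. We apply this to $f(t)=q_t(y(t),v_j(u))$, whose polynomial part is $q_t(y_+(t),v_j(u))$. We find that the left side of \eqref{eqn:kernel} equals $q_u(y_+(u),v_j(u))$. Hence $y_+\in U^\perp$.

Now $y_+$ is a section of $\cU^\perp$ over $\Lambda\setminus\{\infty\}$, and $-y_-$ is a section of $\cU^\perp$ over $\Lambda\setminus\{0\}$ that vanishes at $\infty$. They differ by $y\in U$, so they glue to a section of $\cR$ vanishing at $\infty$. By Step 1, this section is zero, that is, $y_\pm\in U$. In terms of the two frames,
$$
y_+=\sum_i a_iv_i,\quad a_i\in k[t],\qquad\quad y_-=\sum_i b_iv_i,\quad b_i\in t^{-e_i-2}k[t^{-1}].
$$
So $c_i=a_i+b_i$. But $c_i$ involves only the powers $t^{-1},\ldots,t^{-e_i-1}$. It follows that all $c_i$ vanish, and $\phi=0$.
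\end{proof}

Combining the two steps, we arrive at:

\begin{theo}
\label{thm:subspace}
Let $X\subset\bP(V)$ be a smooth complete intersection of two quadrics of dimension $\ge 2$, and $G\subseteq\Aut(X)$ a finite group. Then there is a $\tG$-stable subspace $N\subset V$ of dimension $m$ with $\bP(N)\subset X$, and there is none of larger dimension.
\end{theo}

\begin{proof}
Choose one $\chi$ in each $G$-orbit in $S$, and take $U_\chi$ as in Lemma~\ref{lemm:tsen}. For $g\in\tG$, the subspace $U_{g\chi}:=gU_\chi$ is well defined. The summands of $U=\bigoplus_{\chi\in S}U_\chi$ are mutually orthogonal, so $U$ is a $\tG$-stable totally isotropic subspace of dimension $m$. Now apply Proposition~\ref{prop:amer} and Lemma~\ref{lemm:bound}.
\end{proof}

From now on, $N$ denotes a subspace as in Theorem~\ref{thm:subspace}.

\section{Unirationality}
\label{sect:uni}

\begin{theo}
\label{thm:uni}
Let $X$ be a smooth complete intersection of two quadrics of dimension $\ge 2$, and $G\subseteq \Aut(X)$ a finite group. The following are equivalent:
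\begin{enumerate}
\item $X$ is $G$-unirational;
\item $X^{G_0}\ne\emptyset$ and $\Am(X,G)=0$;
\item $n_\chi\ge 3$ for some $\chi\in S$, and the action on $\bP(V)$ lifts to $V$.
\end{enumerate}
\end{theo}

\begin{proof}
Since $G_0$ is abelian, (1) implies (2). By Lemma~\ref{lemm:bound}, (2) implies (3). Assume (3), and fix a lift of the action. Then $V$, $P$ and $N$ are representations of $G$, and $N\neq 0$. Let $T$ be a $G$-torsor over a field $K\supseteq k$. By Hilbert's Theorem 90, ${}^TX$ is a smooth intersection of two quadrics in $\bP^{n-1}_K$, and it contains ${}^T\bP(N)\simeq \bP^{m-1}_K$. It thus has a $K$-point and is unirational over $K$. As this holds for all $T$, we get (1).
\end{proof}

We now compare this criterion with Condition {\bf (A)}. That condition includes $X^{G_0}\neq\emptyset$, so the question is whether it forces $\alpha=0$. By \eqref{eqn:odd}, we only need to consider even $n$.

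\subsection*{The cases $n=6$ and $n=8$}
Assume that $X^{G_0}\ne\emptyset$ and $\alpha\neq 0$. We will find an abelian subgroup without fixed points.

By Lemma~\ref{lemm:tsen}(2), no element of $S$ is fixed by $G$. There are one or two characters with $n_\chi\ge 3$, so there are exactly two, and they form an orbit. The remaining $n_\chi$ add up to at most $2$. The type is therefore
$$
(3,3),\quad (4,4),\quad\text{or}\quad (3,3,1,1),
$$
and $S$ is a union of one or two orbits of length $2$. A group is not the union of two proper subgroups, so some $g\in \tG$ acts nontrivially on each of these orbits.

There is also an $h\in\tG_0$ acting by $+1$ on one eigenspace of each orbit and by $-1$ on the other. This is clear when $|S|=2$. When $|S|=4$, the group $G_0\subseteq\{\pm1\}^4/\{\pm 1\}$ separates the four eigenspaces. So it is either the whole group or the subgroup of elements with an even number of minus signs, and both contain such an $h$.

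We have $ghg^{-1}=-h$. Thus $g$ and $h$ generate an abelian subgroup of $G$ with no fixed points on $\bP(V)$, and Condition {\bf (A)} fails.

\subsection*{A group of order 128}
Let $\Gamma\simeq C_2^2$ act on $\Lambda\simeq\bP^1$ by $t\mapsto \pm t^{\pm1}$. The fixed loci of its three involutions are the orbits
$$
B_1=\{0,\infty\},\qquad B_2=\{\pm1\},\qquad B_3=\{\pm\zeta_4\}.
$$
Consider the intersection of two quadrics in $\bP^5$ whose singular members are these six points. Let $G$ be the preimage of $\Gamma$ under \eqref{eqn:aut}. It has order $128$, with $G_0=C_2^5$. The group $\tG$ acts on $k^6=W_1\oplus W_2\oplus W_3$, where $W_i$ is spanned by the coordinate lines indexed by $B_i$. Let $\chi_b$, for $b\in B_1\cup B_2\cup B_3$, be the characters of $\tG_0$ on the six coordinate lines.

The class $\alpha$ is nontrivial. Indeed, a character of $\tG$ of weight $1$ would restrict to $\{\pm1\}^6\subset\tG_0$ as a product $\prod_{b\in I}\chi_b$, with $I$ stable under $\Gamma$ and of odd cardinality. There is no such $I$.

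We now enlarge the representation. Let $c\in\Lambda$ be a point with trivial stabilizer in $\Gamma$. Let $L_c$ be a line on which $\tG_0$ acts by $\chi_0$, and put
$$
V_c=\mathrm{Ind}_{\tG_0}^{\tG}L_c=\bigoplus_{g\in\tG/\tG_0}gL_c .
$$
As $\tG_0$ acts on $P$ by $\chi_0^{-2}$, any nonzero map $P\to\Sym^2L_c^\vee$ with kernel $c$ is $\tG_0$-equivariant. It induces a $\tG$-equivariant map
$$
P\to\bigoplus_g \Sym^2(gL_c)^\vee\subset \Sym^2V_c^\vee .
$$
This is a diagonal pencil whose singular members are the four points of $\Gamma c$. The restriction of $V_c$ to $\tG_0$ contains each of $\chi_0$ and $\chi_\infty$ twice.

Choose such points $c_1,\ldots,c_j$ in distinct orbits, and form one of the orthogonal sums
\begin{align*}
V&=W_1\oplus W_2\oplus W_3\oplus V_{c_1}\oplus\cdots\oplus V_{c_j},\qquad j\ge 1,\\
V&=W_2\oplus W_3\oplus V_{c_1}\oplus\cdots\oplus V_{c_j},\qquad j\ge 2.
\end{align*}
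Every even $n\ge 10$ occurs as $\dim V$. The resulting diagonal pencil has $n$ distinct singular members, so it defines a smooth $G$-invariant $X\subset\bP(V)$. The action is faithful, since $\Gamma$ acts faithfully on $\Lambda$ and all six characters $\chi_b$ occur in $V$. We have $\alpha\ne0$ and $n_{\chi_0}\ge 3$; in particular, $N\neq 0$.

To verify Condition {\bf (A)}, let $A\subset G$ be abelian, with preimage $\widetilde A\subset\tG$. The representation $P\otimes\det W_2$ has weight $0$, so it is a representation of $G$. Hence $A$ fixes a point of $\Lambda$. Its image in $\Gamma$ then has order at most $2$, and fixes a point of $B_1\cup B_2\cup B_3$. The corresponding coordinate line in $k^6$ gives a character of $\widetilde A$ of weight $1$. So $\widetilde A\simeq k^\times\times A$ is commutative, and has an eigenvector in $N$. This is an $A$-fixed point of $X$.

\smallskip

Together with Theorem~\ref{thm:uni}, this discussion proves:

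\begin{theo}
\label{thm:A}
Let $d\ge 2$.
\begin{enumerate}
\item If $d$ is even or $d\le 5$, then a finite group action on a smooth $d$-dimensional complete intersection of two quadrics is unirational if and only if it satisfies Condition {\bf (A)}.
\item For every odd $d\ge 7$, there is a faithful action of a group $G$ of order $128$ on such a variety $X$ which satisfies Condition {\bf (A)} and is not unirational. Here $\Am(X,G)$ is a nonzero subgroup of the Bogomolov multiplier of $G$.
\end{enumerate}
\end{theo}

\section{Linearizability}
\label{sect:lin}

We first recall what is known:
\begin{itemize}
\item Projection from an invariant line is an equivariant birational map onto a projective space.
\item For threefolds, Hassett and Tschinkel proved the converse: such a birational map exists only if there is an invariant line \cite{HT}, see also \cite{Scavia}.
\item Over nonclosed fields, there are rational even-dimensional intersections of two quadrics without lines \cite{HKT}.
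\end{itemize}
Theorem~\ref{thm:subspace} supplies a center of projection whenever $m\ge 2$.

\begin{theo}
\label{thm:lin}
Assume that $m\ge 2$, or equivalently, that $G_0$ preserves a line on $X$. Then $X$ is equivariantly birational to
$$
\bP(V/N)\times\bP^{m-2},
$$
with trivial action on the second factor. The action is linearizable if and only if $\Am(X,G)=0$.
\end{theo}

\begin{proof}
The equivalence of the two hypotheses follows from Theorem~\ref{thm:subspace}, applied to the abelian group $G_0$.

The vertices of the singular members of $\Lambda$ are not on $X$. So every nonzero $q\in P$ induces an injection
\begin{equation}
\label{eqn:inj}
N\hookrightarrow (V/N)^\vee .
\end{equation}

We claim that $G$ acts faithfully on $Z=\bP(V/N)$. Let $g\in\tG$ act trivially on $V/N$; it is semisimple. Suppose that $q\in P\setminus\{0\}$ satisfies $q(gx,gy)=\mu q(x,y)$. By \eqref{eqn:inj}, $g$ acts on $N$ by the scalar $\mu$. Hence $g$ has only one eigenvalue on $P$, and $g\in\tG_0$. If $\mu\ne1$, then $N$ is an eigenspace of a diagonal matrix, and $\bP(N)\subset X$ contains a coordinate point. This is impossible, so $\mu=1$ and $g=1$.

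Let $\cE\subset V\otimes\cO_Z$ be the preimage of $\cO_Z(-1)$, with fiber $N+kv$ over $[v]$. For $x\in N$, $a\in k$ and $q\in P$, we have
$$
q(x+av)=a\bigl(2q(x,v)+aq(v,v)\bigr).
$$
The second factor defines an equivariant map $\cE\to P^\vee\otimes\cO_Z(1)$. Its restriction to $N$ is surjective unless $q(N,v)=0$ for some nonzero $q\in P$. For each $q$, this is a condition of codimension $m\ge 2$ on $v$, by \eqref{eqn:inj}. So surjectivity holds over a dense open subset of $Z$.

Over this subset, the kernel $\cK$ is a vector bundle of rank $m-1$, whose fibers are not contained in $N$. The projection $\bP(\cK)\to\bP(V)$ lands in $X$ and is injective outside the preimage of $\bP(N)$. Since $\dim\bP(\cK)=n-3$, it is birational onto $X$. The bundle $\cK\otimes\cO_Z(1)$ has weight $0$, so it is $G$-linearized. The first assertion now follows from the no-name lemma.

If $\Am(X,G)=0$, we may regard $W=V/N$ as a representation of $G$. By the no-name lemma for $\cO_Z(-1)$, the variety $Z\times\bP^1$ is equivariantly birational to $W$. Therefore $X$ is equivariantly birational to $\bP(W\oplus k^{m-2})$. The converse holds because linearizable actions are unirational.
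\end{proof}

\begin{coro}
\label{coro:lin}
If $n\ge 2|G_0|+3$ and $\alpha=0$, then the action is linearizable. In particular, all actions of groups of odd order are linearizable, and so are all actions of cyclic groups in dimension $\ge 4$.
\end{coro}

\begin{proof}
We have $|S|\le |G_0|$ and $2m\ge n-2|S|\ge 3$, so that $m\ge2$. If $|G|$ is odd, then $G_0$ is trivial, and $\alpha=0$ because $4\alpha=0$. If $G$ is cyclic, then $|G_0|\le 2$ and $\rH^2(G,k^\times)=0$.
\end{proof}

\subsection*{The case $m=1$}
Here the type is $(3,2^a,1^b)$ or $(4,2^a,1^b)$, where exponents denote repeated parts. The subspace $N$ is a $G$-fixed point of $X$, so $\alpha=0$ and $X$ is $G$-unirational.

Assume that $G=G_0$. Lift the action to $V$ so that $G$ acts trivially on the largest eigenspace $V_1$, and view $S$ as a set of characters of $G$. For $\psi\in S$, let $f_\psi(t)$ be the product of the $t-\lambda_i$ over the coordinates of $V_\psi$.

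A general line through the point $\bP(N)$ in the quadric $\{q_t=0\}$ meets $X$ in one further point. Conversely, a general point of $X$ determines the line and $t$. As in \cite[Theorem 3.2]{CTSSD}, this makes $X$ equivariantly birational to the quadric bundle over $\Lambda$ defined by the form induced by $q_t$ on $N_F^\perp/N_F$. This form is
$$
R=\bigoplus_{\psi\in S}R_\psi ,
$$
where $G$ acts on $R_\psi$ by $\psi$. For $\psi\neq 1$, the summand $R_\psi$ is the restriction of $q_t$ to $V_\psi$, and $R_1$ has rank $n_1-2$. Each $R_\psi$ has determinant $f_\psi$, modulo squares. By Tsen's theorem, nondegenerate binary forms over $F$ represent all of $F^\times$. Hence
\begin{equation}
\label{eqn:R}
R_\psi\simeq\langle f_\psi\rangle\quad\text{or}\quad R_\psi\simeq\langle 1,-f_\psi\rangle,
\end{equation}
according to the rank.

\begin{prop}
\label{prop:border}
Assume that $G=G_0$.
\begin{enumerate}
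\item An action of type $(3,2^a)$ is linearizable, although $X$ has no invariant linear subspace of positive dimension.
\item For an action of type $(4,2^a,1^b)$, let $E$ be the elliptic curve $y^2=f_1(t)$. For each $\psi$ with $n_\psi=2$, let $D_\psi$ be the genus two curve $y^2=f_1(t)f_\psi(t)$. If $\Hom(E,\rJ(D_\psi))=0$ for all these $\psi$, then the action is not stably linearizable.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Multiply $R$ by $f_1$. This replaces $R_1$ by $\langle1\rangle$, and does not change the isometry classes of the binary summands. So $X$ is equivariantly birational to the hypersurface
$$
z^2+\sum_{\psi\ne1}q_t(x_\psi)=0,\qquad x_\psi\in V_\psi ,
$$
in $\Lambda\times\bP(k\oplus\bigoplus_{\psi\ne1}V_\psi)$. The equation is linear in $t$, so the second projection is birational. The statement on linear subspaces is Lemma~\ref{lemm:bound}.

\smallskip
(2) We use the invariant of zero-cycles on quadric bundles studied by Colliot-Th\'el\`ene and Skorobogatov \cite{CTSk}. Endomorphisms of elliptic curves play a related role in \cite{CTP}.

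Write $G\simeq C_2^r$, and put $L=k(E)$ and $K=L(u_1,\ldots,u_r)$. Twisting by the torsor $K(\sqrt{u_1},\ldots,\sqrt{u_r})$ replaces $R$ by
$$
R'=\bigoplus_{\psi\in S}u^\psi R_\psi ,
$$
where the $u^\psi$ are distinct square-free monomials, with $u^1=1$. Let $Y\to\Lambda_K$ be a smooth projective model of the quadric bundle defined by $R'$, with the $R_\psi$ as in \eqref{eqn:R}, that is unchanged over the complement of $B\cup\{\infty\}$. The isotropic lines of $R_1$ form an open part of the double cover $\pi\colon E\to\Lambda$. Thus the generic point $p\in E(L)$ and a general point $p_0\in E(k)$ give $K$-points of $Y$.

Suppose that the action is stably linearizable. Then $Y$ is stably rational, so $p-p_0$ is a sum of divisors of functions on curves in $Y$. Push this relation forward to $\Lambda_K$; curves in fibers contribute zero. We find that
$$
\theta=\frac{t-t(p)}{t-t(p_0)}
$$
is, up to a factor in $K^\times$, a product of norms from finite extensions of $K(t)$ over which $R'$ is isotropic. An isotropic form represents every element. By Knebusch's norm principle \cite[Theorem VII.5.1]{Lam}, such norms are therefore products of values of $R'$.

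Taking leading coefficients for the lexicographic order on $u_1,\ldots,u_r$ defines a homomorphism $K(t)^\times\to L(t)^\times$. It sends $K^\times$ to $L^\times$ and fixes $\theta$. The $R_\psi$ are anisotropic over $L(t)$, and the $u^\psi$ are distinct modulo squares. So the leading coefficient of a nonzero value of $R'$ is a value of a single $R_\psi$ over $L(t)$. The values of the summands of rank one lie in $F^\times\cdot L(t)^{\times2}$, and are thus represented by $R_1$. We conclude that
$$
\theta=c\cdot \mathrm N(h)\prod_{n_\psi=2}\mathrm N(h_\psi),\qquad c\in L^\times .
$$
Here $h$ is a rational function on $E_L$, and $h_\psi$ is a rational function on $(\Lambda_\psi)_L$, where $\pi_\psi\colon\Lambda_\psi\to\Lambda$ is the rational double cover $y^2=f_\psi(t)$. The divisor $z=p-p_0-\mathrm{div}(h)$ on $E_L$ then satisfies
\begin{equation}
\label{eqn:push}
\pi_*z=\sum_\psi\pi_{\psi*}\mathrm{div}(h_\psi).
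\end{equation}

The curve $E_\psi=E\times_\Lambda\Lambda_\psi$ is smooth and connected, and $\nu_\psi\colon E_\psi\to E$ is a ramified double cover. Let $\mathfrak w$ be a closed point of $\Lambda_L$. Consider the part of $z$ above $\mathfrak w$, modulo multiples of $\pi^*\mathfrak w$ and modulo $2$.
\begin{itemize}
\item If $\mathfrak w$ has even multiplicity in $\pi_*z$, this part is zero.
\item If the multiplicity is odd, this part is a single point with the same residue field as $\mathfrak w$. By \eqref{eqn:push}, some $\Lambda_\psi$ also has a point above $\mathfrak w$ with this residue field. So the part lies in the image of $\nu_{\psi*}$.
\end{itemize}

For a smooth connected projective curve $D$ over $k$, we have
$$
\Pic(D_L)/\Pic(D)=\Hom(E,\rJ(D)),
$$
compatibly with push-forward. For $D=E$, the class of $z$ is the identity, and the divisors $\pi^*\mathfrak w$ have class zero. Therefore
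$$
\mathrm{id}_E\in 2\,\End(E)+\sum_\psi\nu_{\psi*}\circ\Hom(E,\rJ(E_\psi)).
$$
Since $\nu_\psi$ is ramified, $\nu_\psi^*\colon E\to\rJ(E_\psi)$ is an embedding. Its cokernel is isogenous to $\rJ(D_\psi)$, because the quotients of $E_\psi$ by the three involutions over $\Lambda$ are $E$, $D_\psi$ and $\Lambda_\psi\simeq\bP^1$. By hypothesis, every homomorphism $E\to\rJ(E_\psi)$ then factors through $\nu_\psi^*$. As $\nu_{\psi*}\nu_\psi^*=2$, we obtain $\mathrm{id}_E\in2\,\End(E)$, a contradiction.
\end{proof}

\begin{rema}
Let $X$ be very general over $\mathbb C$, so that all genus two curves branched at six points of $B$ have simple Jacobians. Partition the coordinates into blocks, and let $G$ be the group of all sign changes that are constant on each block. Then the results above are complete: the action is linearizable if $m\ge 2$ or the type is $(3,2^a)$, and otherwise it is not stably linearizable. Indeed, the only case not yet covered is the type $(3,2^a,1^b)$ with $b\ge 1$, and then $G$ has a subgroup of type $(4,2^a,1^{b-1})$.
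\end{rema}

\begin{thebibliography}{99}

\bibitem{Amer}
M.~Amer, {\em Quadratische Formen \"uber Funktionenk\"orpern}, Dissertation, Universit\"at Mainz, 1976.

\bibitem{BCDP}
J.~Blanc, I.~Cheltsov, A.~Duncan, and Yu.~Prokhorov, {\em Finite quasisimple groups acting on rationally connected threefolds}, Math. Proc. Cambridge Philos. Soc. 174 (2023), 531--568.

\bibitem{Brumer}
A.~Brumer, {\em Remarques sur les couples de formes quadratiques}, C. R. Acad. Sci. Paris S\'er. A 286 (1978), 679--681.

\bibitem{CTZ}
I.~Cheltsov, Yu.~Tschinkel, and Zh.~Zhang, {\em Equivariant unirationality of Fano threefolds}, arXiv:2502.19598.

\bibitem{CTP}
J.-L.~Colliot-Th\'el\`ene and A.~Pirutka, {\em Certaines fibrations en surfaces quadriques r\'eelles}, preprint, 2024.

\bibitem{CTSSD}
J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc, and P.~Swinnerton-Dyer, {\em Intersections of two quadrics and Ch\^atelet surfaces. I}, J. Reine Angew. Math. 373 (1987), 37--107.

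\bibitem{CTSk}
J.-L.~Colliot-Th\'el\`ene and A.~Skorobogatov, {\em Groupe de Chow des z\'ero-cycles sur les fibr\'es en quadriques}, $K$-Theory 7 (1993), 477--500.

\bibitem{Duncan}
A.~Duncan, {\em Equivariant unirationality of del Pezzo surfaces of degree 3 and 4}, Eur. J. Math. 2 (2016), 897--916.

\bibitem{DR}
A.~Duncan and Z.~Reichstein, {\em Versality of algebraic group actions and rational points on twisted varieties}, J. Algebraic Geom. 24 (2015), 499--530.

\bibitem{HKT}
B.~Hassett, J.~Koll\'ar, and Yu.~Tschinkel, {\em Rationality of even-dimensional intersections of two real quadrics}, arXiv:2101.08931.

\bibitem{HT}
B.~Hassett and Yu.~Tschinkel, {\em Equivariant geometry of odd-dimensional complete intersections of two quadrics}, Pure Appl. Math. Q. 18 (2022), 1555--1597.

\bibitem{Lam}
T.~Y.~Lam, {\em Introduction to quadratic forms over fields}, Graduate Studies in Mathematics 67, Amer. Math. Soc., 2005.

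\bibitem{RY}
Z.~Reichstein and B.~Youssin, {\em Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o, Canad. J. Math. 52 (2000), 1018--1056.

\bibitem{Reid}
M.~Reid, {\em The complete intersection of two or more quadrics}, Ph.D. thesis, University of Cambridge, 1972.

\bibitem{Scavia}
F.~Scavia, {\em Equivariant intermediate Jacobians and intersections of two quadrics}, arXiv:2605.03890.

\bibitem{TZ}
Yu.~Tschinkel and Zh.~Zhang, {\em Cohomological obstructions to equivariant unirationality}, arXiv preprint, 2025.

\end{thebibliography}

\end{document}
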